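\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\He}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\trace}{\operatorname{trace}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The maximum principle on the Heisenberg group]
{A short proof of the maximum principle for convex functions on the
Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of a pointwise
estimate for convex functions on the Heisenberg group $\He^1$. Its
Euclidean model is Aleksandrov's maximum principle, which bounds a
convex function with zero boundary values in terms of the integral of
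$\det D^2u$, see \cite[Theorem 1.4.2]{Gu}. Guti\'errez and Montanari
\cite[Theorem 5.5]{GM} showed that if a $C^2$ function $u$ is
$\cH$--convex in a gauge ball $B_R$, vanishes on $\partial B_R$ and
has its minimum at $\xi_0$, then
\begin{equation}\label{eq:main}
|u(\xi_0)|^2\leq c\int_{B_R}\{\det\cH(u)+12\,u_t^2\}\,d\xi ,
\end{equation}
with $c$ depending on the distance from $\xi_0$ to $\partial B_R$.

The proof in \cite{GM} starts from an integral comparison principle
in the spirit of Trudinger and Wang \cite{TW}. A weak maximum
principle and an analysis near the vertex extend it to gauge cones,
which gives a bound at the center of the ball. An iteration along
chains of horizontal segments then carries this bound to $\xi_0$.
Garofalo and Tournier \cite{GT} obtained a similar estimate. The
comparison principle was generalized in \cite{DGNT}, and Trudinger
\cite[Lemma 2.1]{T} gave a short proof of it. Balogh, Calogero and
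Krist\'aly \cite{BCK} used degree theory and the chains of \cite{GM}
to prove a different estimate, in terms of the horizontal normal
mapping, with sharp decay at the boundary. As they point out, the
constant obtained in \cite{GM} grows like a negative power of the
distance to the boundary.

Our proof of \eqref{eq:main} uses no comparison principle, cones or
iteration. The observation is that the term $u_t^2$ alone controls
$u$. Convexity on the horizontal lines through $\xi_0$ gives
$|u|\geq|u(\xi_0)|/2$ on a piece of the horizontal plane through
$\xi_0$. On each vertical line meeting that piece, $u$ must return to
zero, and so the Cauchy--Schwarz inequality bounds $\int u_t^2$ from
below. A better choice of the piece shows that $c$ can be taken to be
an absolute constant. Upper bounds for $\int u_t^2$ are well known,
see \cite{GM,DGNT,T,Ga}, but we have not found this lower bound in the
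literature.

Section \ref{sec:prelim} fixes the notation and proves the one
consequence of convexity that we need. In Section \ref{sec:max} we
prove \eqref{eq:main}, Theorem \ref{thm:max}, and then its version
with an absolute constant, Theorem \ref{thm:uniform}. Section
\ref{sec:comp}, on which these results do not depend, gives a direct
proof of the comparison principle \cite[Theorem 3.1]{GM}. None of our
proofs relies on a result from the papers cited.

\section{Preliminaries and convexity on horizontal lines}
\label{sec:prelim}

We write the points of $\He^1=\R^3$ as $\xi=(z,t)$ with $z=(x,y)$, and
use the conventions of \cite{GM}. The horizontal vector fields are
$X=\partial_x+2y\,\partial_t$ and $Y=\partial_y-2x\,\partial_t$, and
the group law is
\[
\xi_0\circ\xi=\bigl(z_0+z,\ t_0+t+2(xy_0-yx_0)\bigr).
\]
The gauge is $\rho(z,t)=(|z|^4+t^2)^{1/4}$ and the distance is
$d(\xi,\xi_0)=\rho(\xi_0^{-1}\circ\xi)$. The ball
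\[
B_R=\{(z,t):|z|^4+t^2<R^4\}
\]
is convex in the Euclidean sense. Left translations preserve $X$,
$Y$, $\partial_t$, $d$ and Lebesgue measure, so nothing is lost by
centering it at the origin.

The horizontal plane $\Pi_{\xi_0}$ through $\xi_0=(z_0,t_0)$ is the
graph of the affine function
\[
\ell(z)=t_0+2(xy_0-yx_0).
\]
Since $\xi_0^{-1}\circ(z,t)=(z-z_0,\,t-\ell(z))$, we have
\begin{equation}\label{eq:dist}
d\bigl((z,\ell(z)),\xi_0\bigr)=|z-z_0|.
\end{equation}

\begin{definition}
Set $S=(XY+YX)/2$. We call $u\in C^2(\Omega)$ $\cH$--convex if, at
each point of the open set $\Omega$,
\[
\cH(u)=\begin{bmatrix}X^2u&Su\\ Su&Y^2u\end{bmatrix}\geq0 .
\]
\end{definition}

Such functions are convex on horizontal lines, see \cite{DGN,LMS}. The
following consequence is a form of the inequality behind
\cite[Lemma 5.3]{GM}, and we include the whole argument.

\begin{lemma}\label{lm:mid}
Let $u\in C^2(B_R)\cap C(\bar B_R)$ be $\cH$--convex and vanish on
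$\partial B_R$. If $\xi_0\in B_R$ and $\xi\in\Pi_{\xi_0}\cap B_R$,
then at their Euclidean midpoint
\[
\Bigl|u\Bigl(\frac{\xi_0+\xi}{2}\Bigr)\Bigr|\geq\frac12\,|u(\xi_0)|.
\]
\end{lemma}

\begin{proof}
The lines in $\Pi_{\xi_0}$ through $\xi_0$ are
\[
\gamma(s)=\xi_0+s\,\bigl(a,\,b,\,2(ay_0-bx_0)\bigr),
\qquad p=(a,b)\neq0 .
\]
As $ay-bx$ is constant along $\gamma$, this line is an integral curve
of $aX+bY$. Hence
\[
\frac{d^2}{ds^2}\,u(\gamma(s))=(aX+bY)^2u=\langle\cH(u)p,p\rangle\geq0 .
\]
So $u$ is convex on the chord that $\gamma$ cuts from $B_R$. It
vanishes at both ends of the chord, and therefore is nonpositive on
it. Taking a chord that contains $\xi$, we get
\[
u\Bigl(\frac{\xi_0+\xi}{2}\Bigr)\leq\frac{u(\xi_0)+u(\xi)}2
\leq\frac{u(\xi_0)}2\leq0 .\qedhere
\]
\end{proof}

\section{Maximum Principle}\label{sec:max}

In this section integrals may take the value $+\infty$, and $|E|$
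denotes the area of a measurable set $E\subset\R^2$.

\begin{proposition}\label{prop:key}
Let $u$ be as in Lemma \ref{lm:mid}, and let $h>0$. Suppose that
$\xi_0$ and the piece $\{(z,\ell(z)):z\in E\}$ of $\Pi_{\xi_0}$ lie in
$K=B_R\cap\{t\geq R^2-h\}$. Then
\[
|E|\,|u(\xi_0)|^2\leq16\,h\int_{B_R}u_t^2\,d\xi .
\]
\end{proposition}

\begin{proof}
Let $E'=(z_0+E)/2$ and $z\in E'$. Since $\ell$ is affine,
$(z,\ell(z))$ is the midpoint of $\xi_0$ and a point of the given
piece. In particular it belongs to the convex set $K$. The vertical
line through it leaves $B_R$ at height
$\tau(z)=(R^4-|z|^4)^{1/2}\leq R^2$, where $u=0$, and
$\tau(z)-\ell(z)\leq h$. By Lemma \ref{lm:mid} and the
Cauchy--Schwarz inequality,
\[
\frac{|u(\xi_0)|^2}{4}\leq|u(z,\ell(z))|^2
\leq\Bigl(\int_{\ell(z)}^{\tau(z)}|u_t(z,t)|\,dt\Bigr)^2
\leq h\int_{-\tau(z)}^{\tau(z)}u_t(z,t)^2\,dt .
\]
Now integrate over $z\in E'$ and use $|E'|=|E|/4$.
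\end{proof}

This gives the theorem of Guti\'errez and Montanari at every point of
the ball, whether or not it is a minimum point.

\begin{theorem}\label{thm:max}
Let $u\in C^2(B_R)\cap C(\bar B_R)$ be $\cH$--convex and vanish on
$\partial B_R$. Let $\xi_0\in B_R$ and
$\delta=d(\xi_0,\partial B_R)$. Then
\[
|u(\xi_0)|^2\leq\frac{32R^2}{\pi\delta^2}\int_{B_R}u_t^2\,d\xi
\leq\frac{8R^2}{3\pi\delta^2}
\int_{B_R}\{\det\cH(u)+12\,u_t^2\}\,d\xi .
\]
\end{theorem}

\begin{proof}
Let $E=\{z:|z-z_0|<\delta\}$. The graph of $\ell$ over $E$ is
connected, contains $\xi_0$, and misses $\partial B_R$ by
\eqref{eq:dist}. It therefore lies in $B_R$. Proposition
\ref{prop:key} with $h=2R^2$, for which $K=B_R$, gives the first
inequality. The second holds because $\det\cH(u)\geq0$.
\end{proof}

\subsection{An absolute constant}
The proof of \eqref{eq:main} is now complete. To remove the dependence
on $\xi_0$ and $R$, we replace the disc about $z_0$ by a half disc
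about the origin.

\begin{theorem}\label{thm:uniform}
If $u$ is as in Theorem \ref{thm:max}, then
\[
\max_{\bar B_R}|u|^2\leq\frac{480}{\pi}\int_{B_R}u_t^2\,d\xi .
\]
In particular, \eqref{eq:main} holds with $c=40/\pi$.
\end{theorem}

\begin{proof}
Fix $\xi_0=(z_0,t_0)\in B_R$. The map $(x,y,t)\mapsto(x,-y,-t)$
preserves $B_R$ and takes $X,Y,\partial_t$ to $X,-Y,-\partial_t$. It
thus preserves $\cH$--convexity and $\int u_t^2$, and we may assume
$t_0\geq0$. Put $r=(R^4-t_0^2)^{1/4}$. Then $|z_0|<r$, and
$R^2-t_0\leq r^2$ because $r^4=(R^2-t_0)(R^2+t_0)$. Let
\[
E=\{z:|z|<r/3,\ \ell(z)\leq t_0\}.
\]
Since $\ell-t_0$ is linear, $E$ contains a half disc of radius $r/3$,
and so $|E|\geq\pi r^2/18$. For $z\in E$ we have $\ell(z)=t_0-s$ with
$0\leq s\leq2|z||z_0|\leq2r^2/3$. Consequently
\[
|z|^4+\ell(z)^2\leq\frac{r^4}{81}+t_0^2+\frac{4r^4}{9}<R^4
\qquad\text{and}\qquad
R^2-\ell(z)\leq\frac{5r^2}{3}.
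\]
So Proposition \ref{prop:key} applies with $h=5r^2/3$, and
$16h/|E|\leq480/\pi$.
\end{proof}

\section{Comparison Principle}\label{sec:comp}

The comparison principle is not needed above, but it is also the basis
for the construction of $\cH$--measures in \cite{GM}, and we add a
short proof. Identity \eqref{eq:op} below is a form of the divergence
identity found in \cite{GM} and isolated in \cite[Section 2]{T}. In
place of the boundary integrals of those papers we use a convex
truncation, the device familiar from Kato's inequality. No regularity
of the boundary is then required.

\begin{lemma}\label{lm:op}
With $T=\partial_t$, we have
\begin{equation}\label{eq:op}
X^2Y^2+Y^2X^2=2S^2+24\,T^2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $T$ commutes with $X$ and $Y$, and $[X,Y]=-4T$. Thus
$XY=S-2T$ and $YX=S+2T$, and it suffices to add the identities
\begin{align*}
X^2Y^2&=X(YX-4T)Y=(S-2T)(S-6T),\\
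Y^2X^2&=Y(XY+4T)X=(S+2T)(S+6T).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:comp}
Let $\Omega\subset\R^3$ be open and bounded, and let
$u,v\in C^2(\bar\Omega)$ agree on $\partial\Omega$. If $v<u$ and
$\cH(u+v)\geq0$ in $\Omega$, then
\begin{align*}
\int_\Omega\{\det\cH(u)+12\,u_t^2\}\,d\xi
&\leq\int_\Omega\{\det\cH(v)+12\,v_t^2\}\,d\xi,\\
\int_\Omega\trace\cH(u)\,d\xi&\leq\int_\Omega\trace\cH(v)\,d\xi .
\end{align*}
\end{theorem}

\begin{proof}
Put $\phi=u+v$, $w=u-v$, and
\[
L\eta=(Y^2\phi)(X^2\eta)+(X^2\phi)(Y^2\eta)-2\,(S\phi)(S\eta)
+24\,\phi_t\,\eta_t .
\]
Expanding, we find
\[
\tfrac12\,Lw=\{\det\cH(u)+12\,u_t^2\}-\{\det\cH(v)+12\,v_t^2\},
\]
so the first assertion is that $\int_\Omega Lw\,d\xi\leq0$. The fields
$X,Y,T$ are divergence free. For $\eta\in C_0^\infty(\Omega)$,
integration by parts and Lemma \ref{lm:op} therefore give
\[
\int_\Omega L\eta\,d\xi
=\int_\Omega\phi\,\bigl(Y^2X^2+X^2Y^2-2S^2-24\,T^2\bigr)\eta\,d\xi=0 .
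\]
By mollification, $\int_\Omega L\eta\,d\xi=0$ for every $C^2$ function
$\eta$ with compact support in $\Omega$.

Given $\varepsilon>0$, choose a smooth convex function $g$ with $g=0$
on $(-\infty,\varepsilon]$ and $g'=1$ on $[2\varepsilon,\infty)$. Then
$g(w)$ has compact support in $\Omega$. With $p=(Yw,-Xw)$, the chain
rule yields
\[
L(g(w))=g'(w)\,Lw+g''(w)\,\langle\cH(\phi)p,p\rangle\geq g'(w)\,Lw .
\]
Hence $\int_\Omega g'(w)\,Lw\,d\xi\leq0$. We have $0\leq g'\leq1$, and
$g'(w)\to1$ in $\Omega$ as $\varepsilon\to0$, so the first assertion
follows by dominated convergence.

For the second, repeat the argument with $L=X^2+Y^2$. Again
$\int_\Omega L\eta\,d\xi=0$ for compactly supported $\eta$, and now
$L(g(w))=g'(w)\,Lw+g''(w)\,|p|^2$.
\end{proof}

\begin{thebibliography}{DGNT04}

\bibitem[BCK15]{BCK}
Z.~M. Balogh, A.~Calogero, and A.~Krist\'aly,
\emph{Sharp comparison and maximum principles via horizontal normal
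mapping in the Heisenberg group},
J. Funct. Anal. \textbf{269} (2015); arXiv:1305.5638.

\bibitem[DGN03]{DGN}
D.~Danielli, N.~Garofalo, and D.-M. Nhieu,
\emph{Notions of convexity in Carnot groups},
Comm. Anal. Geom. \textbf{11} (2003), 263--341.

\bibitem[DGNT04]{DGNT}
D.~Danielli, N.~Garofalo, D.-M. Nhieu, and F.~Tournier,
\emph{The theorem of Busemann--Feller--Alexandrov in Carnot groups},
Comm. Anal. Geom. \textbf{12} (2004), 853--886.

\bibitem[Gar08]{Ga}
N.~Garofalo,
\emph{Geometric second derivative estimates in Carnot groups and
convexity}, arXiv:0803.1021.

\bibitem[GT06]{GT}
N.~Garofalo and F.~Tournier,
\emph{New properties of convex functions in the Heisenberg group},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2011--2055.

\bibitem[Gut01]{Gu}
C.~E. Guti\'errez,
\emph{The Monge--Amp\`ere equation}, Birkh\"auser, Boston, 2001.

\bibitem[GM04]{GM}
C.~E. Guti\'errez and A.~Montanari,
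\emph{Maximum and comparison principles for convex functions on the
Heisenberg group},
Comm. Partial Differential Equations \textbf{29} (2004), 1305--1334.
Statements are numbered here as in arXiv:math/0306059.

\bibitem[LMS04]{LMS}
G.~Lu, J.~J. Manfredi, and B.~Stroffolini,
\emph{Convex functions on the Heisenberg group},
Calc. Var. Partial Differential Equations \textbf{19} (2004), 1--22.

\bibitem[Tru05]{T}
N.~S. Trudinger,
\emph{On Hessian measures for non-commuting vector fields},
arXiv:math/0503695.

\bibitem[TW97]{TW}
N.~S. Trudinger and X.-J. Wang,
\emph{Hessian measures I},
Topol. Methods Nonlinear Anal. \textbf{10} (1997), 225--239.

\end{thebibliography}

\end{document}
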